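\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\fq}{\mathfrak{q}}
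\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eH}{e_{\mathrm{H}}}
\newcommand{\EB}{E_{\mathrm{B}}}
\newcommand{\Vext}{V^{\mathrm{ext}}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Binding Energy of Mean-field Bosons\\ with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy needed to remove one particle from a Bose gas in the mean-field limit. Bo{\ss}mann, Leopold, Mitrouskas and Petrat expanded it to all orders in the coupling constant, for interactions of at most Coulomb strength and under a condensation hypothesis. We prove the expansion for every interaction of positive type with $|v|\le C(1-\Delta)$, without that hypothesis and uniformly in the particle number. For the Riesz potentials $|x|^{-s}$ in three dimensions this is optimal: the expansion holds to all orders if and only if $s\le2$. For each $2<s<3$ we compute the first term that is not an integer power of the coupling constant.
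\end{abstract}

\section{Introduction and Main Results}

Let $N$ bosons be described by the Hamiltonian
\begin{equation}
H(N,\lambda v)=\sum_{i=1}^N T_i+\lambda\sum_{1\le i<j\le N}v(x_i-x_j),\qquad T=-\Delta+\Vext,
\end{equation}
on the symmetric functions in $L^2(\Omega^N)$. There are two settings:
\begin{itemize}
\item the \textbf{trapped gas}, where $\Omega=\R^d$ and $\Vext$ is confining;
\item the \textbf{homogeneous gas}, where $\Omega=\mathbb T^d$ and $\Vext=0$.
\end{itemize}
We write $E(N,\lambda v)$ for the infimum of the quadratic form of $H(N,\lambda v)$ over normalized states. Our subject is the binding energy
\begin{equation}
\Delta E(N,\lambda v):=E(N,\lambda v)-E(N-1,\lambda v)
\end{equation}
in the mean-field limit, where $\lambda\downarrow0$ and
\[
t:=\lambda(N-1)
\]
stays bounded. The leading order is governed by the Hartree energy
\begin{equation}\label{hartree}
\eH(t):=\inf_{\|\phi\|=1}\Big\{\av{\phi,T\phi}+\frac t2D(|\phi|^2,|\phi|^2)\Big\},\qquad D(f,g):=\int f\,(v*g).
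\end{equation}
We denote the positive minimizer by $\ph_t$. It solves $h_t\ph_t=0$, where $h_t:=T+t\,v*\ph_t^2-\mu(t)$ and $\mu=(t\eH)'$. The next order of $E(N,\lambda v)$ is the ground state energy $\EB(t)$ of the Bogoliubov Hamiltonian \eqref{bog}, see \cite{Seiringer,GS,LNSS}.

Bach \cite{Bach} found the leading order of the binding energy for bosonic atoms, and Nam \cite{Nam} found the first correction for the homogeneous gas with bounded $v$. Bo{\ss}mann, Leopold, Mitrouskas and Petrat \cite{BLMP} proved an expansion of $\Delta E$ to all orders in $\lambda$ at $t=1$, building on the perturbation theory of Bo{\ss}mann, Petrat and Seiringer \cite{BPS}. Their main theorem concerns $v$ of positive type and has two further hypotheses:
\begin{equation}\label{old}
v^2\le C(1-\Delta),\qquad H(N,\lambda v)-N\eH(1)\ge c\sum_{i=1}^N(h_{t=1})_i-O(N^{1/3}).
\end{equation}
For $v=|x|^{-s}$ in three dimensions, the first one means $s\le1$. Whether the second one follows from the remaining assumptions was left open in \cite[Section~2.1]{BPS}. Corrections to Bogoliubov's energy are also known for $N$-dependent potentials that approach a delta function \cite{BLPR,COSS}; here $v$ is fixed.

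We strengthen the main theorem of \cite{BLMP} as follows:
\begin{itemize}
\item The first hypothesis in \eqref{old} is relaxed to $|v|\le C(1-\Delta)$, and the second is dropped.
\item The expansion holds uniformly for all $N\ge2$ with $t$ bounded.
\item For Riesz potentials beyond this class, we determine exactly where the expansion breaks down.
\end{itemize}

\begin{assumption}\label{assV}
For the trapped gas, $\Vext\ge0$ is measurable and locally bounded, and $\Vext(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{assv}
The function $v$ is real and even, $\widehat v\ge0$, and $|v|\le C(1-\Delta)$ as quadratic forms on $H^1(\Omega)$ for some $C>0$.
\end{assumption}

The constant need not be small, and $v$ may change sign. By Hardy's inequality, $|x|^{-s}$ is allowed for $d\ge3$ and $0<s\le2$.

\begin{theorem}\label{main}
Let Assumptions~\ref{assV} and \ref{assv} hold. There are real analytic functions $\mu_0,\mu_1,\dots$ on $[0,\infty)$ with the following property. For all $a\in\N_0$ and $t_*>0$ there is $C>0$ such that
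\begin{equation}\label{expansion}
\Big|\Delta E(N,\lambda v)-\sum_{j=0}^a\lambda^j\mu_j(t)\Big|\le C\lambda^{a+1}
\end{equation}
whenever $N\ge2$, $0<\lambda\le1/C$ and $t=\lambda(N-1)\le t_*$. The first coefficients are $\mu_0=\mu$ and $\mu_1=\EB'-\frac t2\eH''$.
\end{theorem}

\begin{proof}
We deduce this from Proposition~\ref{prop} at the end of Section~\ref{sec_exp}.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{BLMP}, $\mu_j(1)$ is the coefficient $E_j^{\mathrm{binding}}$ of that paper, since asymptotic expansions are unique. Lemma~\ref{lower} shows that Assumptions~\ref{assV} and \ref{assv} imply the second inequality in \eqref{old} for large $N$, with $O(1)$ in place of $O(N^{1/3})$.
\end{remark}

The second result treats all remaining locally integrable Riesz potentials in three dimensions. For $2<s<3$ let $\alpha:=1/(s-2)>1$ and
\begin{equation}\label{defa}
\fa(\lambda):=\Big(\frac{\alpha^2\lambda}{2}\Big)^{\alpha}\times
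\begin{cases}
\dfrac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}&\text{if }\alpha\notin\N,\\[10pt]
\dfrac{(-1)^\alpha\log\lambda}{\alpha!\,(\alpha-1)!}&\text{if }\alpha\in\N.
\end{cases}
\end{equation}

\begin{theorem}\label{riesz}
Consider the trapped gas in $\R^3$ under Assumption~\ref{assV}, with $v(x)=|x|^{-s}$ and $2<s<3$. Let $G(t):=t^2\int\ph_t^4$. There are smooth functions $\mu_j$ on $(0,\infty)$, with $\mu_0=\mu$, such that
\begin{equation}\label{rieszexp}
\Delta E(N,\lambda v)=\sum_{0\le j<\alpha-1}\lambda^j\mu_j(t)+\frac{4\pi\fa(\lambda)}{\lambda}\big(G'(t)+o(1)\big)
\end{equation}
as $\lambda\downarrow0$, uniformly for $t=\lambda(N-1)$ in compact subsets of $(0,\infty)$. The zeros of $G'$ are isolated.
\end{theorem}

\begin{proof}
Section~\ref{sec_mild} treats $s<5/2$, and Section~\ref{sec_strong} treats $s\ge5/2$.
\end{proof}

\begin{remark}
Thus, for $0<s<3$ and in every trap, \eqref{expansion} holds to all orders if and only if $s\le2$. For $s>2$ it fails at each fixed $t$ outside a discrete set. For example, the correction to $\mu(t)$ at $s=5/2$ is $8\pi G'(t)\lambda\log\lambda$. The first line of \eqref{defa} is the formula for the scattering length of $\lambda|x|^{-s}$, continued from $s>3$ to $s<3$. Such terms are familiar from singular perturbations of one-body operators \cite{Harrell}.
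\end{remark}

Section~\ref{sec_proof} develops the perturbation theory at the level of quadratic forms and proves Theorem~\ref{main}. Section~\ref{sec_riesz} contains the computations for Riesz potentials.

\section{Proof of the Expansion}\label{sec_proof}

We set $A:=T+1$ and write $\fq$ for its form domain, with norm $\|f\|_\fq=\|A^{1/2}f\|$. The form domain of $A_1+A_2$ is $\fq_2$. Numerical subscripts on one- and two-body operators label particles; in particular $v_{12}=v(x_1-x_2)$. We abbreviate $\av{B}_\Psi:=\av{\Psi,B\Psi}$, where $\Psi$ is always normalized and symmetric.

\subsection{A Lower Bound on the Interaction}

For real normalized $\phi$ define
\[
W[v,\phi](x,y):=v(x-y)-v*\phi^2(x)-v*\phi^2(y)+\int\phi^2\,(v*\phi^2).
\]
If $v$ is bounded, continuous and of positive type, this kernel is positive semidefinite. Then $\sum_{i,j}W[v,\phi](x_i,x_j)\ge0$, which is Onsager's inequality \cite{Onsager}:
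\begin{equation}\label{onsager}
\av{W[v,\phi]_{12}}_\Psi\ge-\frac{4\|v\|_\infty}{N-1}.
\end{equation}
For singular $v$ we use a momentum cutoff that is determined by some of the other particles.

\begin{lemma}\label{interaction}
Under Assumption~\ref{assv}, for all $N\ge2$,
\[
\av{W[v,\phi]_{12}}_\Psi\ge-CN^{-1/3}\|\phi\|_{H^1}^2\av{1-\Delta_1}_\Psi .
\]
\end{lemma}

\begin{proof}
The form bound holds for all translates of $v$, so $\||v|*\phi^2\|_\infty\le C\|\phi\|_{H^1}^2$. We may therefore assume that $N$ is large.

Let $\eta$ be an even Schwartz function with $0\le\widehat\eta\le1$ and $\widehat\eta(k)=1$ for $|k|\le3$. For $\Lambda\ge1$ put $v^\Lambda:=v*\Lambda^d\eta(\Lambda\,\cdot)$ and $u:=v-v^\Lambda$. Both have non-negative Fourier transform. Testing the form bound with bump functions gives $\int_B|v|\le Cr^{d-2}$ on balls of radius $r\le1$, whence $\|v^\Lambda\|_\infty\le C\Lambda^2$. Also $|u|\le C(1-\Delta)$ uniformly in $\Lambda$, and $\int\phi^2(u*\phi^2)\ge0$ by mollification.

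Let $Q$ project onto momenta $|p|>\Lambda$, and let $S:=(1-\Delta)^{1/2}$. Since $\widehat u$ vanishes for $|k|<3\Lambda$, we have $(1-Q)u(\cdot-y)(1-Q)=0$ for every $y$. For symmetric $\Phi$ it follows that
\[
|\av{\Phi,u_{12}\Phi}|\le C\|S_1Q_2\Phi\|\,\|S_1\Phi\|,\qquad
|\av{\Phi,(u*\phi^2)_2\Phi}|\le C\|\phi\|_{H^1}^2\|Q_2\Phi\|\,\|\Phi\|.
\]
If $\Phi$ depends on at least $N/2$ variables, \eqref{onsager} for $v^\Lambda$ now gives
\begin{equation}\label{fibre}
\av{\Phi,W[v,\phi]_{12}\Phi}\ge-\frac{C\Lambda^2}{N}\|\Phi\|^2-C\|\phi\|_{H^1}^2\|S_1Q_2\Phi\|\,\|S_1\Phi\|.
\end{equation}

Let $m:=\lfloor N^{2/3}\rfloor$ and $\tau:=\av{1-\Delta_1}_\Psi$. Take the Fourier transform of $\Psi$ in the last $m$ variables, and apply \eqref{fibre} at fixed $p_{N-m+1},\dots,p_N$ with
\[
\Lambda:=\max\{1,|p_{N-m+1}|,\dots,|p_N|\}.
\]
The expectation of $\Lambda^2$ is at most $m\tau$. On the range of $Q_2$, the number $|p_2|$ is strictly the largest of the $m+1$ numbers $|p_2|,|p_{N-m+1}|,\dots,|p_N|$. The weight $(1+|p_1|^2)|\widehat\Psi|^2$ is symmetric in these momenta, so $\|S_1Q_2\Psi\|^2\le\tau/(m+1)$. Integrating \eqref{fibre} gives the lower bound $-C\|\phi\|_{H^1}^2\tau\,(m/N+m^{-1/2})$.
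\end{proof}

\subsection{The Hamiltonian on the Excitation Fock Space}

Section~\ref{sec_riesz} needs estimates that are uniform over a family of interactions. We therefore work with the following hypotheses on a real even $v$ and a number $t_0\in[0,\kappa]$, where $\kappa\ge1$.
\begin{itemize}
\item[(H1)] $\iint|F\,v_{12}\,f\otimes g|\le\kappa\|A_1^{1/2}F\|\,\|f\|_\fq\|g\|_\fq$. Moreover, $D(\overline\rho,\rho)\ge0$ for all linear combinations $\rho$ of products of two functions in $\fq$.
\item[(H2)] The negative part of $v$ satisfies $(v_-)_{12}\le\kappa A_1$, and for all $N\ge2$, $\phi$ and $\Psi$,
\[
\av{W[v,\phi]_{12}}_\Psi\ge-\kappa N^{-1/6}\|\phi\|_\fq^2\av{A_1}_\Psi.
\]
\item[(H3)] There are $\mu\in\R$ and a real normalized $\ph$ with $\|\ph\|_\fq\le\kappa$ such that $h:=T+t_0v*\ph^2-\mu$ satisfies $h\ph=0$ and $h\ge\kappa^{-1}qAq$. Here $p:=|\ph\rangle\langle\ph|$ and $q:=1-p$.
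\end{itemize}
We treat two cases at once:
\begin{itemize}
\item[(a)] $|v_{12}|\le LA_1$ for some $L\ge1$. Then we set $\nu:=0$.
\item[(b)] $v\ge0$. Then we set $\nu:=\lambda$ and $L:=1$.
\end{itemize}
Constants $c,C$ depend only on $\kappa$. We take $|t-t_0|<\delta$, with $\delta$ small depending on $\kappa$. We then take $\lambda$ small depending on $\kappa$ and $\delta$, and in case (b) also on $v$, $T$ and $t_0$. We write $Kf:=\ph\,v*(\ph f)$, so that $K\ge0$.

\begin{lemma}\label{branch}
Assume (H3), the positivity of $D$, and $|D(f_1f_2,f_3f_4)|\le\kappa\prod_i\|f_i\|_\fq$; the last two follow from (H1). Then $(\ph,\mu)$ extends to a bounded holomorphic solution $(\ph_t,\mu(t))\in\fq\times\mathbb C$ of $h_t\ph_t=0$, $\int\ph_t^2=1$ on a disc $|t-t_0|<c$. For $t\ge0$ in this disc, $\ph_t$ is real and is the unique minimizer in \eqref{hartree} up to a phase.
\end{lemma}

\begin{proof}
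The two equations define a polynomial map into $\fq^*\times\mathbb C$. Its derivative in $(\ph,\mu)$ is
\[
(f,m)\mapsto\Big((h+2t_0K)f-m\ph,\ 2\int\ph f\Big).
\]
The inverse is bounded by $C$: the second component determines $pf$, the coercivity of $q(h+2t_0K)q$ determines $qf$, and testing with $\ph$ determines $m$. Hence the implicit function theorem applies. For real $t$ close to $t_0$, $h_t$ is still non-negative with kernel spanned by $\ph_t$. The Hartree functional at $\phi$ exceeds its value at $\ph_t$ by $\av{\phi,h_t\phi}+\frac t2D(|\phi|^2-\ph_t^2,|\phi|^2-\ph_t^2)$, which proves the last claim.
\end{proof}

For $t=\lambda(N-1)$ we have the identity
\begin{equation}\label{decomp}
H(N,\lambda v)-N\eH(t)=\sum_i(h_t)_i+\lambda\sum_{i<j}W[v,\ph_t]_{ij}.
\end{equation}
To work in a fixed space we rotate $\ph_t$ back to $\ph$. Let
\[
R_gf:=f-2g\,\frac{\int gf}{\int g^2},\qquad O_t:=R_{\ph+\ph_t}R_\ph.
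\]
Then $O_t\ph=\ph_t$ and $O_{t_0}=1$. The operators $O_t^{\pm1}$ are bounded and holomorphic on $\fq$, $L^2$ and $\fq^*$, and they are unitary for real $t$. Put
\[
\widetilde h:=O_t^{-1}h_tO_t,\qquad \widetilde W:=(O_t\otimes O_t)^{-1}W[v,\ph_t](O_t\otimes O_t)=:v_{12}+X .
\]
The operator $O_t-1$ has rank at most two, so $(O_t\otimes O_t-1)F$ is a sum of four product functions. By (H1), $X:\fq_2\to\fq_2^*$ is therefore bounded by $C$ and holomorphic in $t$. The same is true of $\widetilde Wp_1$ and $p_1\widetilde W$.

Let $\mathcal F_\perp$ be the bosonic Fock space over $\{\ph\}^\perp$, with number operator $\cN$. We define forms on $\mathcal F_\perp$. Let $\bK_0:=\dG(\widetilde h)$, and let $\bK_1$ be the second quantization of the form $\av{f\otimes\ph,\widetilde W\ph\otimes g}$. For $\chi$ with $k$ particles and $\xi$ with $k+2$ or $k+1$ particles, respectively, let
\[
\av{\xi,\bK_2\chi}:=\tfrac12\sqrt{(k+1)(k+2)}\,\av{\xi,\widetilde W_{12}\,\ph\otimes\ph\otimes\chi},\qquad
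\av{\xi,\bK_3\chi}:=k\sqrt{k+1}\,\av{\xi,\widetilde W_{12}\,\ph\otimes\chi}.
\]
Let $\bK_2^\dagger,\bK_3^\dagger$ be their adjoints for real $t$, continued holomorphically. Set $\bV:=\sum_{i<j}v_{ij}$, and
\[
\bK_4:=\sum_{i<j}\widetilde W_{ij}\ \text{ in case (a)},\qquad \bK_4:=\sum_{i<j}X_{ij}\ \text{ in case (b)}.
\]

We conjugate \eqref{decomp} with $O_t^{\otimes N}$ and with the excitation map of \cite[Proposition~4.2]{LNSS}. The latter is a unitary onto $\mathcal F_\perp^{\le N}$ that replaces $a^*(\ph)a(\ph)$ by $N-\cN$, and $a^*(f)a(\ph)$ by $a^*(f)\sqrt{N-\cN}$ for $f\perp\ph$. Put
\[
b_k:=\lambda(N-k)=t+\lambda(1-k).
\]
Since $p_i\widetilde Wp_i=0$ for $i=1,2$, the result is
\begin{equation}\label{exc}
\bH=\nu\bV+\bK_0+b_\cN\bK_1+\Big(\bK_2\sqrt{b_\cN b_{\cN+1}}+\lambda^{1/2}\bK_3\sqrt{b_\cN}+\mathrm{h.c.}\Big)+\lambda\bK_4 .
\end{equation}

Let $\bA_0:=1+\dG(qAq)$ and $\bA:=\bA_0+\nu\bV$. Write $\|\bK\|_{(k)}$ for the norm of $\bA_0^{-1/2}\bK\bA_0^{-1/2}$ on the $k$-particle sector. There $k\|A_1^{1/2}\chi\|^2$ and $(k+1)\|\chi\|^2$ are both at most $\av{\chi,\bA_0\chi}$. Hence
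\begin{equation}\label{Kbounds}
\|\bK_0\|_{(k)}+\|\bK_1\|_{(k)}+\|\bK_2^{(\dagger)}\|_{(k)}\le C,\qquad
\|\bK_3^{(\dagger)}\|_{(k)}\le C\sqrt k,\qquad \|\bK_4\|_{(k)}\le CLk .
\end{equation}
By Cauchy's estimate, $\bK_0$, $\bK_1$ and $\bK_2^{(\dagger)}$ differ from their values at $t_0$ by at most $C\delta$ in these norms. For real $t$, (H2) also gives $\bK_4\ge-C\cN\bA_0$. The Bogoliubov Hamiltonian is
\begin{equation}\label{bog}
\bB:=\big(\bK_0+t(\bK_1+\bK_2+\bK_2^\dagger)\big)\big|_{t=t_0}.
\end{equation}
The next lemma is standard in substance; compare \cite{NNS}. We include the proof because $K$ need not be Hilbert--Schmidt.

\begin{lemma}\label{boglemma}
We have $\bB\ge\frac12\dG(h)-Ct_0^2$. The bottom $\EB=\EB(t_0)\le0$ of the spectrum of $\bB$ is a simple eigenvalue, and the rest of the spectrum lies in $[\EB+\kappa^{-1},\infty)$. In case (b), $\inf\sigma(\bB+\lambda\bV)\to\EB$ as $\lambda\downarrow0$.
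\end{lemma}

\begin{proof}
Take increasing finite-dimensional spaces, spanned by real functions, whose union is dense in $q\fq$. The finite-particle vectors over these spaces are a form core for $\bA_0$. Restrict $\bB$ to the Fock space over one of them, and regard $h$ and $K$ as real matrices.

Put $B:=h/2+t_0K$ and $c_m:=(B^{1/2}a+t_0B^{-1/2}Ka^*)_m$. We expand $\sum_mc_m^*c_m\ge0$ and use $t_0^2KB^{-1}K\le B$. This gives
\[
\bB\ge\tfrac12\dG(h)-t_0^2\|h^{-1/2}K\|_\HS^2.
\]
The last norm is at most $C$, by (H1), (H3) and duality. The normal mode frequencies of the restriction are the square roots of the eigenvalues of $h^{1/2}(h+2t_0K)h^{1/2}\ge\kappa^{-2}$. Its first two eigenvalues thus differ by at least $\kappa^{-1}$.

Both bounds pass to the limit by the min-max principle, and the vacuum gives $\EB\le0$. The last claim holds because $\bV$ is finite on the core.
\end{proof}

\begin{lemma}\label{lower}
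The form $\bH$ is closed, and $\bH\ge c\bA-C$. Its second min-max value is at least $\EB+(2\kappa)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{decomp}, (H2) and $A\le2pAp+2qAq$,
\begin{equation}\label{apriori}
\bH\ge\bK_0-C\lambda N^{5/6}(\bA_0+N)\ge c\bA_0-C\lambda^{-5/6}.
\end{equation}
We localize in $\cN$ as in \cite{LNSS}. Let $M:=\lambda^{-6/7}$, and let $f,g$ be smooth functions of $\cN/M$ with $f^2+g^2=1$, such that $f=1$ for $\cN\le M/2$ and $f=0$ for $\cN\ge M$. Since $\lambda N\le C$, the terms of $\bH$ that change $\cN$ are bounded by $C$ in the norms \eqref{Kbounds}. Therefore
\[
\bH\ge f\bH f+g\bH g-CM^{-2}\bA_0.
\]
On the support of $f$ we have $|b_\cN-t_0|\le2\delta$ and $(\lambda\cN)^{1/2}\le\delta$. On the support of $g$ we use \eqref{apriori}. Together,
\[
\bH\ge f(\bB-C\delta\bA_0)f+c\,g\bA_0g .
\]
Here $\bA_0\le C(\bB-\EB+1)$, and $c\bA_0\ge1$ on the support of $g$. Lemma~\ref{boglemma} now gives the bound on the second min-max value, and also $\bH\ge c\bA_0-C$. Finally, \eqref{exc} shows that $\nu\bV-C\bA_0\le\bH\le CL\bA$ on $\mathcal F_\perp^{\le N}$. The remaining claims follow.
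\end{proof}

\subsection{Expansion of the Ground State Energy}\label{sec_exp}

\begin{proposition}\label{prop}
Assume (H1)--(H3). There are constants $\delta=\delta(\kappa)>0$ and $C_a=C_a(\kappa)$, $a\in\N_0$, such that the following holds.

In case (a) there are holomorphic functions $e_j$ on $|t-t_0|<\delta$, independent of $N$ and $\lambda$, with $|e_j|\le C_jL^j$ and
\begin{equation}\label{energyexp}
\Big|\lambda E(N,\lambda v)-\sum_{j=0}^a\lambda^je_j(t)\Big|\le C_a(\lambda L)^{a+1}
\end{equation}
whenever $N\ge1$, $\lambda L\le1/C_a$ and $t=\lambda(N-1)$ lies in this disc. Moreover, $e_0=t\eH$ and $e_1(t_0)=\eH(t_0)+\EB(t_0)$.

In case (b) the same bounds hold with $L=1$ for all sufficiently small $\lambda$, with holomorphic functions $e_j$ that depend on $\lambda$ but not on $N$.
\end{proposition}

\begin{proof}
\textbf{Removing the square roots.} We use the transformation of Dyson and Maleev from spin wave theory \cite{Dyson,Maleev}. Let $r:=t_0+2\delta$. Let $\bD$ multiply the $k$-particle sector by $d_k:=\prod_{j=0}^{k-1}(b_j/r)^{1/2}$ for $k\le N$, and by $d_k:=0$ for $k>N$. Then $0\le\bD\le1$ for $\lambda\le\delta$. A comparison sector by sector, which uses $b_N=0$ at the boundary, gives $\bH\bD=\bD\bL$ with
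\begin{multline*}
\bL:=\nu\bV+\bK_0+b_\cN\bK_1+r\bK_2+r^{-1}b_\cN b_{\cN+1}\bK_2^\dagger\\
+\lambda^{1/2}\big(r^{1/2}\bK_3+r^{-1/2}b_\cN\bK_3^\dagger\big)+\lambda\bK_4 .
\end{multline*}
We insert $b_k=t+\lambda(1-k)$ and regard $\nu$ as a separate parameter. Then $\bL=\sum_{j=0}^4\lambda^{j/2}\bL_j$ is defined for complex $t$, and
\[
\bL_0=\nu\bV+\bK_0+t\bK_1+r\bK_2+r^{-1}t^2\bK_2^\dagger .
\]
The term $\bL_j$ changes $\cN$ by $j$ modulo $2$.

\medskip\noindent\textbf{The leading operator.} Let $\mathcal H^\pm_m$ be the space with norm $\|(\cN+1)^m\bA^{\pm1/2}\chi\|$. By Lemma~\ref{boglemma}, $\bB+\nu\bV+C$ is comparable to $\bA$. Below $\EB+\kappa^{-1}$, the spectrum of $\bB+\nu\bV$ consists of one simple eigenvalue. It lies in $[\EB,\EB+\delta]$ and is at most $0$, the energy of the vacuum. Its normalized eigenvector $\chi_*$ therefore satisfies $\av{\chi_*,\cN\chi_*}\le Ct_0^2$. On the circle $|z-\EB|=(2\kappa)^{-1}$, the resolvent of $\bB+\nu\bV$ maps $\mathcal H_0^-$ to $\mathcal H_0^+$ with norm at most $C$.

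Let $\varpi_0:=1$ and $\varpi_m:=(1+\delta\cN/m)^m$. This weight changes by a factor of at most $e^{2\delta}$ when $\cN$ changes by two. Also $|t^2/r-t_0|\le4\delta$. Hence
\[
\big\|\varpi_m\bL_0\varpi_m^{-1}-(\bB+\nu\bV)\big\|_{\mathcal H_0^+\to\mathcal H_0^-}\le C\delta,
\]
with $C$ independent of $m$. For $z$ on the circle, a Neumann series shows that $(z-\bL_0)^{-1}:\mathcal H_m^-\to\mathcal H_m^+$ is bounded and holomorphic in $t$, for every $m$.

View $\bL_0$ as a closed operator in $\mathcal H_0^-$ with domain $\mathcal H_0^+$. Its Riesz projection $\bP$ for the circle is within $C\delta$ of $|\chi_*\rangle\langle\chi_*|$, so it has rank one. Thus $\chi_0:=\bP\chi_*$ satisfies
\begin{equation}\label{close}
\bL_0\chi_0=\cE_0\chi_0,\qquad \|\chi_0-\chi_*\|_{\mathcal H_0^+}+|\cE_0-\EB|\le C\delta .
\end{equation}
Since $\mathcal H_m^+\subset\mathcal H_{m+1}^-$ and $\chi_0=\bP\chi_0$, induction bounds $\chi_0$ in every $\mathcal H_m^+$. The reduced resolvent
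\[
\bO:=\frac1{2\pi i}\oint\frac{(z-\bL_0)^{-1}}{z-\cE_0}\dd z
\]
maps $\mathcal H_m^-$ to $\mathcal H_m^+$. It satisfies $(\cE_0-\bL_0)\bO=1-\bP$ and $\bP\bO=0$.

For $t=\lambda(N-1)$ we have $1-d_k\le\sum_{j<k}(1-b_j/r)\le3k^2\delta/r$. As $0\le d_k\le1$, this implies $(1-d_k)^2\le k(3\delta/r)^{1/2}$. Consequently
\[
\|(1-\bD)\chi_*\|^2\le Ct_0^2(\delta/r)^{1/2}\le C\delta^{1/2}.
\]
We now fix $\delta$ so small that $\|\bD\chi_0\|\ge3/4$ and $|\cE_0-\EB|\le(4\kappa)^{-1}$.

\medskip\noindent\textbf{Higher orders.} For $n\ge1$ define $\cE_n$ and $\chi_n$ by
\[
\cE_n\chi_0:=\bP\sum_{j=1}^n\bL_j\chi_{n-j},\qquad \chi_n:=\bO\sum_{j=1}^n(\bL_j-\cE_j)\chi_{n-j},
\]
where $\bL_j:=0$ for $j>4$. Then $\sum_{j=0}^n(\bL_j-\cE_j)\chi_{n-j}=0$. By \eqref{Kbounds}, $\bL_j:\mathcal H_{m+2}^+\to\mathcal H_m^-$ has norm at most $C_mL^{j/2}$. So all these quantities are holomorphic in $t$, and
\[
|\cE_n|+\|\chi_n\|_{\mathcal H_m^+}\le C_{n,m}L^{n/2}.
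\]
The operators $\bP$ and $\bO$ commute with $(-1)^\cN$, and $\bP$ has rank one. Hence $\chi_0$ has a definite parity, and $\cE_n=0$ for odd $n$.

Let $t=\lambda(N-1)$ and
\[
\xi:=\bD\sum_{n\le2a+1}\lambda^{n/2}\chi_n,\qquad \cE:=\sum_{j\le a}\lambda^j\cE_{2j}.
\]
For small $\lambda L$ we have $\|\xi\|\ge1/2$ and $\|(\bH-\cE)\xi\|_{\mathcal H_0^-}\le C_a(\lambda L)^{a+1}$. By Lemma~\ref{lower}, a bound of the same form holds for $\|(\bH+C)^{-1/2}(\bH-\cE)\xi\|$. The spectral theorem gives a point of $\sigma(\bH)$ within $C_a(\lambda L)^{a+1}$ of $\cE$, after increasing $C_a$. This point lies below $\EB+(2\kappa)^{-1}$. By Lemma~\ref{lower} it is the bottom of the spectrum, which is $E(N,\lambda v)-N\eH(t)$.

This proves \eqref{energyexp} with $e_0=t\eH$, $e_1=\eH+\cE_0$ and $e_j=\cE_{2j-2}$ for $j\ge2$. In case (a), letting $N\to\infty$ at fixed $t>0$ determines the $e_j$ uniquely. In particular they do not depend on $\delta$, so \eqref{close} gives $\cE_0(t_0)=\EB$.
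\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bound in (H1) follows from Assumption~\ref{assv} and the Cauchy--Schwarz inequality. Positivity of $D$ follows by approximating $v$ with $v^\Lambda$. Lemma~\ref{interaction} gives (H2).

Fix $t_0\ge0$. A minimizing sequence for \eqref{hartree} is bounded in $\fq$, so a subsequence converges in $L^2$. The interaction term converges because $\||v|*|\phi|^2\|_\infty\le C\|\phi\|_\fq^2$. There is thus a minimizer $\ph\ge0$. The operator $h$ is a bounded perturbation of $T$. It has compact resolvent and a simple, strictly positive ground state, which must be $\ph$. The gap and the bound $h\ge A-C$ give (H3).

So case (a) of Proposition~\ref{prop} applies at every $t_0\ge0$. By uniqueness, the $e_j$ are real and agree on overlaps. By compactness, \eqref{energyexp} holds uniformly on $[0,t_*]$. Removing a particle replaces $t$ by $t-\lambda$. Taylor's formula gives \eqref{expansion} with
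\[
\mu_j=\sum_{k=1}^{j+1}\frac{(-1)^{k-1}}{k!}\,e_{j+1-k}^{(k)} .
\]
In particular $\mu_0=e_0'=\mu$ and $\mu_1=e_1'-\frac12e_0''=\EB'-\frac t2\eH''$.
\end{proof}

\section{Explicit Computations for Riesz Potentials}\label{sec_riesz}

From now on $d=3$, $v=|x|^{-s}$ and $\sigma:=s-2=1/\alpha\in(0,1)$. All estimates are uniform for $t$ in compact subsets of $(0,\infty)$.

\subsection{The One- and Two-body Problems}

We cut off $v$ with a decomposition of Fefferman--de la Llave type \cite{FdL}. Let $\zeta=\zeta_0*\zeta_0$, where $\zeta_0\ge0$ is smooth, radial and supported in $|x|\le1/2$. Define
\[
v_\ell(x):=\int_\ell^\infty r^{-s-1}\zeta(x/r)\dd r,\qquad0\le\ell\le1,
\]
with $\zeta$ normalized so that $v_0=v$. Each $v_\ell$ is of positive type, and $0\le v_\ell\le\min\{v,C\ell^{-s}\}$. The difference $v-v_\ell$ is supported in $|x|\le\ell$ and has integral $C\ell^{3-s}$.

\medskip\noindent\textbf{Hartree theory.} For each $v_\ell$, a non-negative Hartree minimizer exists by compactness and Fatou's lemma. It satisfies $-\Delta\ph\le C\ph$, so $\|\ph\|_\infty\le C$ and $\|v_\ell*\ph^2\|_\infty\le C$. The gap of $T+U$ is bounded below uniformly for $\|U\|_\infty\le C$. Indeed, it is positive for each $U$, and it is weak-$*$ continuous on this ball because $A^{-1/2}$ is compact. Hence (H3) holds uniformly in $\ell$.

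Since $v\in L^1+L^\infty$ and $\fq\subset L^4$, Lemma~\ref{branch} applies for all $s<3$ and $t_0\ge0$. Thus $G$ is real analytic. It vanishes only at $t=0$, so it is not constant and the zeros of $G'$ are isolated.

Below, $\ph$, $h$, $K$, $\mu$, $p$ and $q$ refer to the uncut potential $v$ and to $t=\lambda(N-1)$. The operator $K$ is bounded on $L^2$. Differentiating the Hartree equation shows that $w:=\ph+2t\,\partial_t\ph$ satisfies
\begin{equation}\label{defw}
(h+2tK)w=2t\mu'\ph,\qquad\av{\ph,w}=1,\qquad G'(t)=2t\int w\ph^3 .
\end{equation}
In particular $Aw\in L^2$. So $w$ is bounded, as the kernel of $A^{-1}$ is dominated by that of $(1-\Delta)^{-1}$.

For functions of two variables we use the norm $\|F\|_*:=\operatorname{ess\,sup}_z\|F(\cdot+z,\cdot)\|_{L^2(\R^3)}$. Sobolev's inequality for $z\mapsto\|F(\cdot+z,\cdot)\|$ gives
\begin{equation}\label{sobolev}
\iint|F(x,y)\,k(x-y)\,F'(x,y)|\dd x\dd y\le C\|k\|_{6/5}\,\|(1-\Delta_1)^{1/2}F\|\,\|F'\|_* .
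\end{equation}

\medskip\noindent\textbf{Scattering.} For integrable $u\ge0$ of compact support, let
\[
\cS(\lambda u):=\min_{\omega\in\dot H^1(\R^3)}\int2|\nabla\omega|^2+\lambda u(1-\omega)^2 .
\]
This is $8\pi$ times the scattering length. The minimizer satisfies $0\le\omega\le1$ and $-2\Delta\omega=\lambda u(1-\omega)$. Consequently
\begin{gather}
\omega\le\lambda\,u*|x|^{-1},\qquad|\nabla\omega|\le\lambda\,u*|x|^{-2},\label{omega}\\
\theta_u:=\int u-\frac{\cS(\lambda u)}{\lambda}=\int u\omega=\int\frac2\lambda|\nabla\omega|^2+u\omega^2 .\label{theta}
\end{gather}
We put $u_\ell:=v_\ell\mathbf 1(|x|\le1)$.

\begin{lemma}\label{bessel}
There are $\alpha'>\alpha$ and numbers $s_j$, with $s_1=\int u_0$, such that
\[
\cS(\lambda u_0)=\sum_{1\le j\le\alpha}s_j\lambda^j+8\pi\fa(\lambda)+O(\lambda^{\alpha'}).
\]
\end{lemma}

\begin{proof}
In the unit ball, $1-\omega$ is a multiple of the bounded radial solution $\Phi(\frac12\alpha^2\lambda|x|^{-\sigma})$. Here $\Phi(z):=2z^{\alpha/2}K_\alpha(2\sqrt z)/\Gamma(\alpha)$, with the modified Bessel function $K_\alpha$. Its series representation reads
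\[
\Phi=\Phi_1-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}z^\alpha\Phi_2\quad(\alpha\notin\N),\qquad
\Phi=\Phi_1-\frac{(-1)^\alpha z^\alpha\log z}{\alpha!\,(\alpha-1)!}\Phi_2\quad(\alpha\in\N),
\]
where $\Phi_1,\Phi_2$ are entire, $\Phi_1(0)=\Phi_2(0)=1$ and $\Phi_1'(0)=-1/(\alpha-1)$. Outside the ball, $\omega=\cS/(8\pi|x|)$. Matching logarithmic derivatives gives $\cS=8\pi m/(1+m)$, where $m=-\sigma z\Phi'(z)/\Phi(z)$ at $z=\alpha^2\lambda/2$. Expanding this and using $\sigma\alpha=1$ proves the lemma.
\end{proof}

\subsection{The Range $2<s<5/2$}\label{sec_mild}

Here $v\in L^{6/5}+L^\infty$. Since $\|f\otimes g\|_*\le\|f\|_4\|g\|_4$, \eqref{sobolev} gives (H1) uniformly for all $v_\ell$. For (H2), write $v_\ell=v_r+u$ with $r=\max\{\ell,N^{-1/3}\}$. We apply \eqref{onsager} to $v_r$, and we use $u\ge0$ and $u*\phi^2\le C\|u\|_1\|\phi\|_\fq^2A$ for the remainder. Both errors are of order $N^{s/3-1}\le N^{-1/6}$.

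Proposition~\ref{prop} therefore applies with one $\kappa$ for all $\ell$. For $\ell>0$ we are in case (a) with $L=C\ell^{-\sigma}$, by Hardy's inequality. For $\ell=0$ we are in case (b).

To compare different cutoffs we need the pair density at short distances. The next lemma is an analogue of Tan's contact relation \cite{Tan}. Its upper bound uses the subsolution argument of M.~and T.~Hoffmann-Ostenhof \cite{HO}.

\begin{lemma}\label{contact}
Let $0<\ell\le1$. Let $n_\ell$ be the probability density of $x_1-x_2$ in the ground state of $H(N,\lambda v_\ell)$, and let $1-f_\ell$ be the minimizer for $\cS(\lambda u_\ell)$. With $\gamma=1/96$,
\[
\Big|n_\ell(z)-f_\ell(z)^2\int\ph^4\Big|\le C(\lambda+\ell)^\gamma\qquad\text{for almost all }|z|\le\ell .
\]
\end{lemma}

\begin{proof}
Write $H_M=H(M,\lambda v_\ell)$, with ground state $\Psi_M\ge0$ and energy $E_M$, and let $\Psi=\Psi_N$. By the Perron--Frobenius theorem, $E_M$ is also the lowest energy without the symmetry constraint. The trial state $\ph\otimes\Psi_{M-1}$ thus gives $0\le E_M-E_{M-1}\le C$ for $M\le N$. Set $\eta:=(\lambda+\ell)^{1/24}$.

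\medskip\noindent\textbf{Factorization in $L^2$.} We have $\|(v-v_\ell)*\ph^2\|_\infty\le C\ell^{1/2}$. For $M\in\{N-2,N\}$ it follows that
\[
\frac{E_M}{M}=\eH+\av{h_1}_{\Psi_M}+\frac{\lambda(M-1)}2\av{W[v_\ell,\ph]_{12}}_{\Psi_M}+O(\eta^4).
\]
The left side is at most $\eH$, and the third term is at least $-C\eta^4$ by (H2). Hence $\|q_1\Psi_M\|\le C\eta^2$. The trial state $\ph\otimes\ph\otimes\Psi_{N-2}$ now gives $E_N-E_{N-2}\le2\mu+C\eta^2$. Using $h\ge0$ and (H2) again,
\[
2\av{T_1}_\Psi+\lambda(2N-3)\av{(v_\ell)_{12}}_\Psi\ge2\mu-C\eta^2 .
\]
Let $H':=H_{N-2}-E_{N-2}\ge0$ act on $x_3,\dots,x_N$. The last two bounds give $\av{H'}_\Psi\le C\eta^2$. Define
\begin{equation}\label{Theta}
\Theta:=\iint\ph(x_1)\ph(x_2)\Psi(x_1,x_2,\cdot)\dd x_1\dd x_2
\end{equation}
and $\Theta':=e^{-H'}\Theta\ge0$. Since $\|\Theta'-\Theta\|^2\le\av{\Theta,H'\Theta}\le\av{H'}_\Psi$, we obtain
\begin{equation}\label{factor}
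\|\Psi-\ph\otimes\ph\otimes\Theta'\|\le C\eta .
\end{equation}

\medskip\noindent\textbf{Heat kernel bounds.} All potentials are non-negative. So the kernel of $e^{-\tau H_M}$ is dominated by that of $e^{-\tau H_k}\otimes e^{-\tau H_{M-k}}$, and $e^{-\tau H_k}$ is dominated by the free heat kernel. In relative and center-of-mass coordinates, the latter fact gives
\begin{equation}\label{heat}
\|e^{-\tau H_2}F\|_*\le C\tau^{-3/4}\|F\|,\qquad\|F-e^{-\tau H_2}F\|_*\le C\tau^{1/4}\|H_2F\|,
\end{equation}
where the second bound follows by integrating the first. Let $R_k[\Phi](x_1,\dots,x_k):=\|\Phi(x_1,\dots,x_k,\cdot)\|$. For $k\le3$, domination and Minkowski's inequality yield
\begin{equation}\label{sub}
R_k[e^{-\tau(H_M-E_M)}\Phi]\le e^{C\tau}e^{-\tau H_k}R_k[\Phi].
\end{equation}
Taking $\tau=1$, we find
\begin{equation}\label{marginals}
\|R_1[\Theta']\|_\infty\le C,\qquad\operatorname*{ess\,sup}_z\iint R_3[\Psi](x_1,x_2,x_1+z)^2\dd x_1\dd x_2\le C .
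\end{equation}

\medskip\noindent\textbf{Factorization in $\|\cdot\|_*$.} Define
\[
\psi(x_1,x_2):=\av{\Theta',\Psi(x_1,x_2,\cdot)},\qquad\psi_0(x_1,x_2):=f_\ell(x_1-x_2)\ph(x_1)\ph(x_2).
\]
By \eqref{factor} and \eqref{omega}, the functions $\psi$, $R_2[\Psi]$ and $\psi_0$ are all within $C\eta$ of $\ph\otimes\ph$ in $L^2$. The Schr\"odinger equation for $\Psi$ gives
\[
H_2\psi=(E_N-E_{N-2})\psi-\av{H'\Theta',\Psi}-\lambda(N-2)\big\langle\Theta',((v_\ell)_{13}+(v_\ell)_{23})\Psi\big\rangle,
\]
with scalar products in $x_3,\dots,x_N$. Here
\[
0\le\av{\Theta',(v_\ell)_{13}\Psi}\le\int v(z)\,R_1[\Theta'](x_1+z)\,R_3[\Psi](x_1,x_2,x_1+z)\dd z.
\]
This is bounded in $L^2$: use \eqref{marginals} for $|z|\le1$ and the Cauchy--Schwarz inequality for $|z|>1$. Thus $\|H_2\psi\|\le C$.

The scattering equation gives
\[
H_2\psi_0=\big(f_\ell(T_1+T_2)-2\nabla f_\ell\cdot(\nabla_1-\nabla_2)+\lambda(v_\ell-u_\ell)f_\ell\big)\ph\otimes\ph .
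\]
Since $\|\nabla f_\ell\|_2\le C$ and $\ph$ is bounded, also $\|H_2\psi_0\|\le C$. Finally, \eqref{sub} gives
\[
\psi\le R_2[\Psi]\le e^{C\eta}e^{-\eta H_2}R_2[\Psi].
\]
By \eqref{heat} with $\tau=\eta$, both outer functions are within $C\eta^{1/4}$ of $\psi_0$ in $\|\cdot\|_*$. Hence
\[
n_\ell(z)^{1/2}=f_\ell(z)\|\ph(\cdot+z)\ph\|+O(\eta^{1/4}).
\]
Since $\|\ph(\cdot+z)\ph-\ph^2\|\le C|z|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz} for $s<5/2$]
Let $\beta:=\alpha-1$. We parametrize the cutoff by $y=\ell^\sigma$, so that $\ell^{3-s}=y^\beta$ and $\ell\le y$. Fix a compact interval $J\subset(0,\infty)$ inside one of the discs of Proposition~\ref{prop}. This suffices, because the coefficients in \eqref{rieszexp} are unique. For $t=\lambda(N-1)\in J$ put
\[
F_y:=\lambda E(N,\lambda v_\ell)-\frac{G(t)}{2\lambda}\,\cS(\lambda u_\ell).
\]

\medskip\noindent\textbf{Two estimates for $F_y$.} By the Feynman--Hellmann formula,
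\[
\frac{\partial F_y}{\partial\ell}=-\frac{\ell^{-s-1}}2\int\zeta(z/\ell)\Big(t(t+\lambda)n_\ell(z)-G(t)f_\ell(z)^2\Big)\dd z .
\]
Monotone convergence of the forms gives $F_y\to F_0$ as $y\downarrow0$. So Lemma~\ref{contact} implies
\begin{equation}\label{compare}
|F_y-F_0|\le Cy^{\beta+\gamma}\qquad\text{for }\lambda\le y\le1 .
\end{equation}
Next, $\cS(\lambda u_\ell)=\lambda\av{u_\ell^{1/2},(1+\lambda B)^{-1}u_\ell^{1/2}}$, where $B:=u_\ell^{1/2}(-2\Delta)^{-1}u_\ell^{1/2}$ has norm at most $C/y$ by Hardy's inequality. Together with case (a) of Proposition~\ref{prop}, this gives, for small $\lambda/y$,
\begin{equation}\label{cutexp}
F_y=\sum_{j=0}^a\lambda^jc_{j,y}(t)+O\big((\lambda/y)^{a+1}\big),\qquad\|c_{j,y}\|_{C^k(J)}\le C_{j,k}\,y^{-j}.
\end{equation}

\medskip\noindent\textbf{Removing the cutoff.} Fix $j$ and $\eps>0$, and choose $a\ge j$ with $\eps a\ge\beta+\gamma$. For $t\in J$ and small $y$, consider the admissible couplings
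\[
\lambda=\frac{t}{k\lceil y^{-1-\eps}\rceil},\qquad k=1,\dots,a+1.
\]
By \eqref{compare} and \eqref{cutexp}, the polynomial $\sum_{i\le a}\lambda^i(c_{i,y}(t)-c_{i,y/2}(t))$ is $O(y^{\beta+\gamma})$ at these points. By Lagrange interpolation, its $j$th coefficient is $O(y^{\beta+\gamma-j(1+\eps)})$.

Choose $\beta'\in(\beta,\beta+\gamma)$ such that $(\beta,\beta']$ contains no integer. Since $\eps$ was arbitrary,
\[
\|c_{j,y}-c_{j,y/2}\|_{C^0(J)}\le C_j\,y^{\beta'-j}\qquad\text{for all }j .
\]
Restrict $y$ to powers of $1/2$. For $j>\beta$ we get $|c_{j,y}|\le C_jy^{\beta'-j}$. For $j\le\beta$ we get a limit $c_j$ with $|c_{j,y}-c_j|\le C_jy^{\beta'-j}$. The limit is smooth. Indeed, \eqref{cutexp} and the inequality $\|f\|_{C^k}\le C\|f\|_{C^0}^{1-k/m}\|f\|_{C^m}^{k/m}$ with large $m$ give convergence in every $C^k(J)$.

Now take $y$ of order $\lambda^{1-\eps}$, with $(1-\eps)\beta'>\beta$, and take $a$ large. Then \eqref{compare} and \eqref{cutexp} give $F_0=\sum_{j\le\beta}\lambda^jc_j+O(y^{\beta'})$. With Lemma~\ref{bessel}, we obtain smooth functions $\widetilde e_j$ and some $\beta''>\beta$ such that
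\begin{equation}\label{rieszenergy}
\lambda E(N,\lambda v)=\sum_{j\le\beta}\lambda^j\widetilde e_j(t)+\frac{4\pi\fa(\lambda)}\lambda G(t)+O(\lambda^{\beta''}).
\end{equation}
Here $\widetilde e_0=t\eH$, by \eqref{apriori} and the trial state $\ph^{\otimes N}$.

\medskip\noindent\textbf{Taking the difference.} Subtracting \eqref{rieszenergy} for $N$ and $N-1$ would lose one power of $\lambda$ in the remainder. We avoid this loss with case (b) of Proposition~\ref{prop}. Fix $a>\beta''$. Let $\mathcal R(t)$ be the sum $\sum_{j\le a}\lambda^je_j(t)$ from that case, minus the explicit terms in \eqref{rieszenergy}.

All derivatives of $\mathcal R$ are bounded on $J$, uniformly in $\lambda$, and $\mathcal R=O(\lambda^{\beta''})$ on the grid $J\cap\lambda\N$. We interpolate at $m$ equidistant grid points with spacing of order $\lambda^\eps$. This gives
\[
\|\mathcal R'\|_{C^0(J)}\le C_m\big(\lambda^{\beta''-\eps}+\lambda^{\eps(m-1)}\big)=o(\lambda^\beta)
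\]
for small $\eps$ and large $m$. By \eqref{energyexp}, $\Delta E(N,\lambda v)$ is therefore the difference quotient of the explicit terms in \eqref{rieszenergy} between $t-\lambda$ and $t$, up to $o(\lambda^\beta)$. Taylor's formula proves \eqref{rieszexp}. For integer $\alpha$, the term of order $\lambda^\beta$ is absorbed in the error.
\end{proof}

\subsection{The Range $5/2\le s<3$}\label{sec_strong}

Now (H1) fails, but only one correction to $\mu$ is needed. Put
\[
\theta:=-8\pi\fa(\lambda)/\lambda,\qquad I:=\int\ph^4.
\]
Since $1<\alpha\le2$, we have $\theta\to0$ and $\theta/\lambda\to\infty$. Let $\Psi$ be a real ground state of $H(N,\lambda v)$; it exists because the form domain is compactly embedded. Define $\Theta$ by \eqref{Theta}, and set
\[
n:=\|q_1\Psi\|^2,\qquad\Pi_0:=p_1p_2,\qquad\Pi_1:=p_1q_2+q_1p_2,\qquad\Pi_2:=q_1q_2 .
\]

We use the following inequality several times. Let $Y(x_1,x_2)$ be a kernel, possibly vector valued, and let $\Xi$ be symmetric in $x_2,\dots,x_N$. Then
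\begin{equation}\label{pair}
|\av{\Xi,(q_2Y)\otimes\Theta}|\le\|\Xi\|\Big(\sqrt{\lambda/t}\,\|Y\|_\HS+\sqrt n\,\|Y\|_\op\Big).
\end{equation}
To prove it, average $(q_2Y)\otimes\Theta$ over the exchanges of $x_2$ with $x_j$, $2\le j\le N$. In the squared norm of the average, the diagonal terms contribute at most $\|Y\|_\HS^2/(N-1)$. Each off-diagonal scalar product equals $\|(Yq)_3\Theta\|^2$, which is at most $n\|Y\|_\op^2$.

\begin{lemma}\label{state}
As $\lambda\downarrow0$, we have $n=o(\theta)$, $\|v_{12}^{1/2}\Pi_2\Psi\|^2\le C\theta$ and
\[
\av{\Pi_2\Psi,v_{12}\,w\otimes\ph\otimes\Theta}=-\theta\int w\ph^3+o(\theta).
\]
\end{lemma}

\begin{proof}
We prove matching bounds on the energy and read off the claims from near-equality. The lower bound amounts to completing squares with the scattering solution; compare \cite{Brooks}.

Fix a small $\eps>0$, and choose $r\le\eps$ such that $u:=v-v_r$ satisfies $\|u\|_1\le\eps^2$. Constants $C$ do not depend on $\eps$, and $\lambda$ is small depending on $\eps$. In particular, terms $C_\eps\lambda$ are at most $\eps\theta$.

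Let $\omega$ be the minimizer for $\cS(\lambda u)$. The function $u-u_0$ is bounded with compact support. Using $\omega$ as a trial function for $u_0$ gives
\[
\theta_{u_0}\ge\theta_u-C_\eps\|\omega\|_6\ge\theta_u-C_\eps(\lambda\theta_u)^{1/2},
\]
and the same holds with $u$ and $u_0$ exchanged. By Lemma~\ref{bessel}, $\theta_u/\theta\to1$.

\medskip\noindent\textbf{Upper bound.} Let $k:=-\Pi_2\,\omega_{12}\,\ph\otimes\ph$. By \eqref{omega} and Hardy's inequality, $\|k\|\le C\lambda\eps^2$. Since $\|\omega*\ph^2\|_\infty\le C\lambda$, we also have $k=(-\omega_{12}+O(\lambda))\,\ph\otimes\ph$ pointwise. The trial state
\[
\ph^{\otimes N}+\sum_{i<j}k(x_i,x_j)\prod_{l\ne i,j}\ph(x_l)
\]
has squared norm $1+\binom N2\|k\|^2\le1+C\eps$. On this state, the quadratic form \eqref{decomp} equals $\binom N2$ times
\[
\av{k,(h_1+h_2+\lambda v_{12})k}+2\lambda\av{k,v_{12}\,\ph\otimes\ph}+O(\|k\|^2).
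\]
We use the ground state representation of $h$, the inequality $v\ge u$, and $\omega^2-2\omega\le0$. The last expression is then at most
\[
\int\big(2|\nabla\omega|^2+\lambda u\omega^2-2\lambda u\omega\big)(z)\,\|\ph(\cdot+z)\ph\|^2\dd z+C\lambda^2 .
\]
The weight $\|\ph(\cdot+z)\ph\|^2$ is at most $I$, and it is at least $I-C\eps$ on the support of $u$. By \eqref{theta},
\begin{equation}\label{upper}
\frac2{tN}\big(E(N,\lambda v)-N\eH\big)\le-\theta I+C\eps\theta .
\end{equation}

\medskip\noindent\textbf{Lower bound.} Define
\[
\cZ:=\frac2t\av{h_1}_\Psi+\|u_{12}^{1/2}\Pi_2\Psi\|^2,\qquad\cM(\phi):=\av{\Pi_2\Psi,u_{12}\,\phi\otimes\phi\otimes\Theta}.
\]
For $W=W[u,\ph]$ we have $\Pi_0W\Pi_0=\Pi_0W\Pi_1=0$ and $\Pi_0W\Pi_2=\Pi_0u_{12}\Pi_2$. Moreover $\|u*\ph^2\|_\infty\le C\eps^2$, so $\|u_{12}^{1/2}\Pi_1\|\le C\eps$. Therefore
\[
\av{W_{12}}_\Psi\ge(1-\eps)\|u_{12}^{1/2}\Pi_2\Psi\|^2+2\cM(\ph)-C\eps n .
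\]
Note that $n\le\|A_1^{1/2}q_1\Psi\|^2\le C\cZ$. We apply \eqref{onsager} to $v_r$ and compare \eqref{decomp} with \eqref{upper}. This yields
\begin{equation}\label{ZM}
\cZ+2\cM(\ph)\le-\theta I+C\eps(\cZ+\theta).
\end{equation}

Let $Q$ project onto momenta $|p|>\Lambda$, and let $g>0$ be a uniform lower bound for the gap of $h$. If $\Lambda=\Lambda(\eps)$ is large, then
\begin{equation}\label{high}
\|Q\nabla f\|^2+g\|f\|^2\le(1+\eps)\av{f,hf}\qquad\text{for all }f\in\fq,\ f\perp\ph .
\end{equation}
Otherwise there are counterexamples $f_m$ with $\Lambda=m$ and $\av{f_m,hf_m}=1$. Along a subsequence, the values of $t$ converge, and $f_m\to f$ weakly in $\fq$ and strongly in $L^2$. With the limiting operator $h$ we then get the contradiction
\[
1=\av{f,hf}+\av{f_m-f,h(f_m-f)}+o(1)\ge g\|f_m\|^2+\|Q\nabla f_m\|^2+o(1).
\]
By \eqref{high},
\begin{equation}\label{YZ}
\cY^2:=\frac2t\|Q_1\nabla_1q_1\Psi\|^2+\|u_{12}^{1/2}\Pi_2\Psi\|^2\le(1+\eps)\cZ-cn .
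\end{equation}

Let $\phi$ be real with $\|\phi\|_{H^1}+\|\phi\|_\infty\le C$. The scattering equation gives
\begin{equation}\label{source}
u_{12}\,\phi\otimes\phi=(u\omega)_{12}\,\phi\otimes\phi-\frac2\lambda\operatorname{div}_1Y+\frac2\lambda Y',
\end{equation}
where $Y:=(\nabla\omega)_{12}\,\phi\otimes\phi$ and $Y':=(\nabla\omega)_{12}\cdot\nabla\phi\otimes\phi$. By \eqref{omega}, $\nabla\omega$ has norm at most $C\lambda\eps^2$ in $(L^1\cap L^{6/5})+L^\infty$. Young's inequality and \eqref{sobolev} show that
\[
\|Y\|_\op+\|(1-\Delta_1)^{-1/2}Y'\|_\HS\le C\lambda\eps^2,\qquad\|(1-Q_1)Y\|_\HS\le C_\eps\lambda .
\]
We insert \eqref{source} into $\cM(\phi)$ and integrate by parts. We then apply \eqref{pair} three times:
\begin{itemize}
\item to the kernel $Y$, with $\Xi=Q_1\nabla_1q_1\Psi$;
\item to the kernel $(1-Q_1)Y$, with $\Xi=\nabla_1q_1\Psi$;
\item to the kernel $(1-\Delta_1)^{-1/2}Y'$, with $\Xi=(1-\Delta_1)^{1/2}q_1\Psi$.
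\end{itemize}
The result is
\begin{align}
|\cM(\phi)|&\le\|u_{12}^{1/2}\Pi_2\Psi\|\,\|(u^{1/2}\omega)_{12}\,\phi\otimes\phi\|+\frac2{\sqrt{\lambda t}}\|Q_1\nabla_1q_1\Psi\|\,\|Y\|_\HS+C\eps(\cZ+\theta)\nonumber\\
&\le\cY\Big(\theta\int\phi^4\Big)^{1/2}+C\eps(\cZ+\theta).\label{Mbound}
\end{align}
The second step uses the Cauchy--Schwarz inequality, \eqref{theta} and $\|\phi(\cdot+z)\phi\|^2\le\int\phi^4$.

\medskip\noindent\textbf{Consequences of near-equality.} Combining \eqref{ZM}, \eqref{YZ} and \eqref{Mbound} gives first $\cZ\le C\theta$, and then
\[
\big(\cY-\sqrt{\theta I}\big)^2+cn\le C\eps\theta,\qquad\cM(\ph)\le-\theta I+C\eps^{1/2}\theta .
\]
Since $n$ does not depend on $\eps$, we have $n=o(\theta)$. Hence $\|v_{12}^{1/2}\Pi_2\Psi\|^2\le\cZ+C_\eps n\le C\theta$.

For $|\tau|\le1$, \eqref{Mbound} also gives $|\cM(w)|\le C\theta$ and
\[
\cM(\ph+\tau w)\ge-\theta I-2\tau\theta\int w\ph^3-C(\eps^{1/2}+\tau^2)\theta .
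\]
The left side is a quadratic polynomial in $\tau$. Taking $\tau=\pm\eps^{1/4}$ determines its linear coefficient:
\[
\av{\Pi_2\Psi,u_{12}\,w\otimes\ph\otimes\Theta}=-\theta\int w\ph^3+O(\eps^{1/4}\theta).
\]
By \eqref{pair} with $\Xi=q_1\Psi$, replacing $u$ by $v$ costs at most $C_\eps(n+\lambda)=o(\theta)$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz} for $s\ge5/2$]
As in \cite{Bach,Nam}, we build trial states by removing or adding one particle. We do this in the orbital $w$ instead of $\ph$, which cancels the terms that are linear in the excitations. Let $P:=|w\rangle\langle w|$ and
\[
\cB(\Phi,\Phi'):=\big\langle P_1\Phi,\big(h_1+t(v_{12}-(v*\ph^2)_1)\big)\Phi'\big\rangle .
\]

Let $H$ be the Hamiltonian on Fock space with coupling $\lambda$, and write $E=E(N,\lambda v)$. Since $w\in\fq\cap L^\infty$, the operators $a(w)$ and $a^*(w)$ preserve the form domains of the sectors. The eigenvalue equation gives
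\begin{align*}
\av{a(w)\Psi,(E-H)a(w)\Psi}&=N\big(\mu\av{P_1}_\Psi+\cB(\Psi,\Psi)\big),\\
\av{a^*(w)\Psi,(H-E)a^*(w)\Psi}&=N\big(\mu\av{P_1}_\Psi+\cB(\Psi,\Psi)\big)+\av{[a(w),[H,a^*(w)]]}_\Psi .
\end{align*}
The double commutator equals $\av{w,Tw}+\lambda\dG(B)$, where $Bf=(v*w^2)f+w\,v*(wf)$ is bounded. Its expectation is therefore $O(1)$. The two trial states have squared norms $N\av{P_1}_\Psi$ and $N\av{P_1}_\Psi+\|w\|^2$, and $\av{P_1}_\Psi=1+o(1)$. We claim that
\begin{equation}\label{claim}
\cB(\Psi,\Psi)=-\tfrac12\theta G'(t)+o(\theta).
\end{equation}
Given this, the variational principle shows that
\begin{align*}
\Delta E(N,\lambda v)&\ge\mu(t)-\tfrac12\theta G'(t)+o(\theta),\\
\Delta E(N+1,\lambda v)&\le\mu(t)-\tfrac12\theta G'(t)+o(\theta).
\end{align*}
Replacing $N$ by $N-1$ in the second bound changes $t$ by $\lambda=o(\theta)$. This proves \eqref{rieszexp}.

It remains to prove \eqref{claim}. We insert $1=\Pi_0+\Pi_1+\Pi_2$ in both arguments of $\cB$. Since $hw\in L^2$ and $v*w^2$ is bounded,
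\[
|\cB(\Phi,\Phi')|\le C\|\Phi\|\big(\|\Phi'\|+\|v_{12}^{1/2}\Phi'\|\big).
\]
By Lemma~\ref{state}, the terms without $\Pi_0$ are therefore $O(\sqrt{n\theta})=o(\theta)$.

For the other terms we use $h\ph=0$ and $p_2(v_{12}-(v*\ph^2)_1)p_2=0$. These identities give $\cB(\Pi_0\Psi,\Pi_0\Psi)=0$. The function $\xi(x):=\av{\ph\otimes\Theta,(q_1\Psi)(x,\cdot)}$ is orthogonal to $\ph$. So the same identities and \eqref{defw} give
\[
\cB(\Pi_0\Psi,\Pi_1\Psi)+\cB(\Pi_1\Psi,\Pi_0\Psi)=\av{(h+2tK)w,\xi}=0 .
\]
By \eqref{pair},
\[
\cB(\Pi_2\Psi,\Pi_0\Psi)=t\av{\Pi_2\Psi,w\otimes Kw\otimes\Theta}=O(n+\lambda)=o(\theta).
\]
Finally, Lemma~\ref{state} and \eqref{defw} give
\[
\cB(\Pi_0\Psi,\Pi_2\Psi)=t\av{w\otimes\ph\otimes\Theta,v_{12}\Pi_2\Psi}=-\tfrac12\theta G'(t)+o(\theta).
\]
The sum of these contributions is \eqref{claim}.
\end{proof}

\end{document}
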